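\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf A short construction of the moduli spaces\\ of limit stable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
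\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Imm}{Im}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's theorems that limit stable objects of rank
$-1$ on a Calabi-Yau 3-fold form a separated algebraic space of finite type,
and that this space is a moduli space of stable pairs for extreme values of
the stability parameter. The proof does not use the theory of semistable
sheaves, Harder-Narasimhan filtrations, t-structures in families, or
deformation theory.
\end{abstract}

\section{Introduction}
The aim of this note is to reprove the two main theorems of Toda's
paper~\cite{Toda}, for all values of the stability parameter. The moduli
spaces which we take as known are Grothendieck's Quot scheme, Inaba's space
of all simple complexes, and the space of stable pairs which appears in the
statement. No result of~\cite{Toda} is assumed.

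\subsection{Background}
Let $X$ be a smooth projective complex 3-fold with trivial canonical bundle.
A \textit{stable pair} of Pandharipande and Thomas~\cite{PT} is a map
$\oO_X\to F$ with zero dimensional cokernel, where $F$ is a pure one
dimensional sheaf (or zero). The pairs with $(\ch_2(F),\ch_3(F))=(\beta,n)$
have a projective fine moduli scheme $P_n(X,\beta)$, whose virtual count is
the \textit{PT invariant} $P_{n,\beta}$.

To realize these pairs as stable objects of $D^b(X)$, Toda introduced
\textit{limit stability} on a category $\aA^p\subset D^b(X)$ of perverse
coherent sheaves. It depends on a class
$$\sigma=B+i\omega\in H^2(X,\mathbb{C}),\qquad \omega\mbox{ ample},$$
and is a case of Bayer's polynomial stability~\cite{Bay}, found
independently. We recall the definitions in Section~\ref{sec:limit}.

\subsection{Main results}
Fix $\beta\in H^4(X,\mathbb{Q})$ and $n\in\mathbb{Q}$, and put
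$v=(-1,0,\beta,n)$. In Section~\ref{sec:moduli} we prove the following
result, which is \cite[Theorem~1.1]{Toda}.

\begin{thm}\label{main1}
For every $\sigma$, the $\sigma$-limit stable objects $E\in\aA^p$ with
$\ch(E)=v$ and $\det E=\oO_X$ are parameterized by a separated algebraic
space $\lL_n^{\sigma}(X,\beta)$ of finite type. It is open in the space of
simple complexes with trivial determinant.
\end{thm}

Let $L_{n,\beta}(\sigma)$ be the Euler characteristic of this space,
weighted by Behrend's function~\cite{Beh}. In Section~\ref{sec:count} we
prove \cite[Theorem~1.2]{Toda}, including the explicit ranges of $k$ in
\cite[Theorem~4.7]{Toda}.

\begin{thm}\label{main2}
For $\sigma=k\omega+i\omega$ with $k\in\mathbb{R}$,
\begin{align*}
\lL_n^{\sigma}(X,\beta)&\cong P_{n}(X,\beta), &
L_{n,\beta}(\sigma)&=P_{n,\beta} && (k\ll0),\\
\lL_n^{\sigma}(X,\beta)&\cong P_{-n}(X,\beta), &
L_{n,\beta}(\sigma)&=P_{-n,\beta} && (k\gg0).
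\end{align*}
\end{thm}

\subsection{Relation to earlier work}
Apart from~\cite{Toda}, the closest treatment is that of Beentjes, Calabrese
and Rennemo~\cite{BCR}, who prove openness and boundedness for the related
notion of $(\mathsf{T},\mathsf{F})$-pairs. Both papers rely on the theory of
semistable one dimensional sheaves. Our proof is shorter in three places.

\textit{Boundedness.} The earlier proofs use Harder-Narasimhan filtrations
and quote the boundedness of semistable sheaves. We use only that a one
dimensional sheaf with $\chi>0$ has a section. This filters a fixed twist of
$\hH^0(E)$ by structure sheaves, so that all of $E$ is built from points of
finitely many Hilbert schemes. Producing a structure sheaf from a section is
a familiar device, used for plane curves in~\cite{Iena} for example. The
lower bound for $\chi$ which we need is obtained by the floating point
argument of \cite[Lemma~3.10]{Toda}, credited there to the referee.

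\textit{Openness.} Toda uses stacks of torsion theories
\cite[Appendix]{AB}, parameter spaces for destabilizing morphisms, relative
Harder-Narasimhan filtrations and semistable reduction~\cite{AP}. We impose
one condition on the top cohomology sheaves of $E$ and of its dual, and show
that it is open by the classical Quot scheme argument
(cf.~\cite[Proposition~2.3.1]{HL}). The idea of testing subobjects on the
dual is in \cite[Lemma~3.4, Remark~3.5]{Toda}, and it is applied to openness
in \cite[Section~4]{BCR}. Our form of the condition already forces
$E\in\aA^p$, so we need no prior openness result for a heart or a torsion
pair.

\textit{Stable pairs.} Toda compares closed points, and the scheme
structures then agree by the deformation theory of \cite[Section~2]{PT}.
We construct the inverse morphism in one step by Hartogs extension. Related
depth arguments are used for infinitesimal lifting in \cite{PT} and
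\cite{BKP}.

\subsection{Notation and convention}
Schemes are of finite type over $\mathbb{C}$, and points are closed unless
stated otherwise. A \textit{family} over $S$ is a perfect complex $\eE$ on
$X\times S$. Its derived pull-backs are written $\eE_T$ and $\eE_s$.
We write $\Coh_{\le1}(X)$ for the sheaves of dimension at most one, and
$\Coh_{\ge2}(X)$ for the sheaves with no non-zero subsheaf in
$\Coh_{\le1}(X)$. For $F\in\Coh_{\le1}(X)$ we put $[F]=\ch_2(F)$. Note that
$\ch_3(F)=\chi(F)$ by Riemann-Roch. The zero sheaf counts as zero
dimensional.

\section{Limit stability}\label{sec:limit}

\subsection{Perverse coherent sheaves and duality}
The category $\aA^p$ consists of the $E\in D^b(X)$ with
$$\hH^{-1}(E)\in\Coh_{\ge2}(X),\quad \hH^0(E)\in\Coh_{\le1}(X),\quad
\hH^i(E)=0\ \ (i\neq-1,0).$$
It is a tilt of $\Coh(X)$, hence the heart of a bounded t-structure. Suppose
that $0\to F\to E\to G\to0$ is exact in $\aA^p$ and $E\in\Coh_{\le1}(X)$.
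Then $\hH^{-1}(F)=0$, and $\hH^{-1}(G)$ vanishes because it embeds in
$\hH^0(F)$. So the subobjects of such an $E$ are just its subsheaves.

Put $\DD E=\mathbf{R}\hH om(E,\oO_X)[2]$. This contravariant involution
changes the signs of $\ch_1$ and $\ch_3$, and it preserves pure one
dimensional sheaves \cite[Section~1.1]{HL}.

Near a point $x$ of any scheme, a perfect complex has a \textit{minimal
model}: a bounded complex $V^{\bullet}$ of free sheaves whose differentials
vanish at $x$. By Nakayama's lemma, its top non-zero term has the same
degree as its top non-zero cohomology stalk at $x$. Minimal models are
preserved by duals and by restriction.

\begin{lem}\label{lem:monad}
For $E\in D^b(X)$ the following are equivalent.
\begin{itemize}
\item[(i)] $E\in\aA^p$, the sheaf $\hH^{-1}(E)$ is torsion free, and
$\Hom(\oO_x,E)=0$ for all $x\in X$.
\item[(ii)] For both $K=E$ and $K=\DD E$, we have $\hH^{>0}(K)=0$ and
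$\hH^0(K)\in\Coh_{\le1}(X)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V^{\bullet}$ be a minimal model of $E$ at $x$. The derived dual of
$\oO_x$ is $\oO_x[-3]$, so $V^i$ has rank $\dim\Ext^{i+3}(\oO_x,E)$.

Assume (i). Then $\Ext^{\le0}(\oO_x,E)=0$, so $V^i=0$ for $i<-2$. This gives
$\hH^{>0}(\DD E)=0$. Outside a closed set of dimension at most one, $E[-1]$
is a vector bundle, and there $\hH^0(\DD E)=0$. Thus (ii) holds.

Assume (ii). Then
\begin{align}\label{monad}
V^{\bullet}=(V^{-2}\to V^{-1}\to V^0),
\end{align}
where $V^0=0$ if $x\notin\Supp\hH^0(E)$, and $V^{-2}=0$ if
$x\notin\Supp\hH^0(\DD E)$. Hence $\Hom(\oO_x,E)=0$, and $E[-1]$ is a vector
bundle in codimension one. The first arrow of (\ref{monad}) is therefore
injective. Its cokernel has projective dimension at most one, so it has no
associated point of codimension $\ge2$. The cokernel is also locally free in
codimension one, so it is torsion free. Since it contains $\hH^{-1}(E)$, we
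obtain (i).
\end{proof}

\subsection{Limit stability in terms of weights}
For $F\in K(X)$, let $w_j$ be the $H^{2j}$-component of
$e^{-B}\ch(F)\sqrt{\td_X}$, and set
\begin{align}\label{charge}
Z_m(F)&=-\int e^{-(B+im\omega)}\ch(F)\sqrt{\td_X}\notag\\
&=\Bigl(-w_3+\frac{m^2}{2}\omega^2w_1\Bigr)
+i\Bigl(m\omega w_2-\frac{m^3}{6}\omega^3w_0\Bigr).
\end{align}
For $0\neq F\in\aA^p$, the leading coefficient of this polynomial in $m$ is
a positive multiple of $i$ or of $-1$. So for $m\gg0$ we can take
$\arg Z_m(F)\in(\pi/4,5\pi/4)$.

\begin{defi}[\cite{Toda}]
An object $0\neq E\in\aA^p$ is \textit{$\sigma$-limit stable} if each
subobject $0\neq F\subsetneq E$ has $\arg Z_m(F)<\arg Z_m(E)$ for $m\gg0$.
\end{defi}

From now on, \textit{stable} means $\sigma$-limit stable with Chern
character $v$. Order $\mathbb{R}[m]$ by the values at $m\gg0$, and define
the additive \textit{weight}
$$\theta(F)=\Imm\bigl(Z_m(F)\,\overline{Z_m(v)}\bigr)\in\mathbb{R}[m].$$
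An object $E\in\aA^p$ of class $v$ has weight zero. It is stable if and only
if $\theta(F)<0$, or equivalently $\theta(E/F)>0$, for all
$0\neq F\subsetneq E$. By considering the weight of the image, we see that
\begin{align}\label{schur}
\mbox{every non-zero map between stable objects is an isomorphism.}
\end{align}

\begin{lem}\label{lem:weight}
Put $b=B-3(\omega^2B/\omega^3)\,\omega$.
\begin{itemize}
\item[(i)] For $F\in\Coh_{\le1}(X)$, the weight $\theta(F)$ has the sign of
$\chi(F)-b\cdot[F]$ whenever this number is non-zero. In particular, non-zero
zero dimensional sheaves have positive weight.
\item[(ii)] If $F\in\aA^p$ has rank zero and $\hH^{-1}(F)\neq0$, then
$\theta(F)>0$.
\end{itemize}
\end{lem}
\begin{proof}
The class $v$ has $w_0=-1$ and $w_1=B$. By (\ref{charge}), the weights in
the two cases are
$$\frac{\omega^3}{6}\bigl(\chi(F)-b\cdot[F]\bigr)m^3+O(m),\qquad
-\frac{\omega^3}{12}\bigl(\omega^2\ch_1(F)\bigr)m^5+O(m^3).$$
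In case (ii), $-\ch_1(F)$ is the class of a non-zero effective divisor.
\end{proof}

Fix an ample divisor $H$ such that $H\pm b$ are positive on all curves. A
large multiple of any ample divisor will do, since a multiple of its
K\"ahler form dominates a 2-form representing $b$. Write
$\deg F=H\cdot[F]$. For $0\neq G\in\Coh_{\le1}(X)$,
Lemma~\ref{lem:weight}~(i) gives
\begin{align}\label{estimates}
\theta(G)>0\ \Rightarrow\ \chi(G(H))>0,\qquad\quad
\theta(G)\le0\ \Rightarrow\ \chi(G)\le\deg G.
\end{align}
Finally, let $\theta^{\vee}$ be the weight attached to
$\sigma^{\vee}=-B+i\omega$ and $v^{\vee}=(-1,0,\beta,-n)$. Replacing $(B,F)$
by $(-B,\DD F)$ in (\ref{charge}) turns $Z_m$ into $-\overline{Z_m}$. Hence
$$\theta^{\vee}(\DD F)=-\theta(F).$$

\section{Moduli spaces of limit stable objects}\label{sec:moduli}
We use the following three general facts.

\begin{itemize}
\item[(A)] \textit{Simple complexes} (\cite{Inaba}, see also \cite{Lie}).
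Consider families whose fibers satisfy $\Hom(E,E)=\mathbb{C}$ and
$\Ext^{-1}(E,E)=0$, up to isomorphism. The \'etale sheafification of this
functor is an algebraic space $\mM$, locally of finite type.
\item[(B)] \textit{Quot schemes} (\cite[Theorem~2.2.4]{HL}). For any
coherent sheaf $\qQ$ on $X\times S$, not necessarily flat over $S$, and any
Hilbert polynomial $P$, the relative Quot scheme $\Quot(\qQ,P)$ is
projective over $S$.
\item[(C)] \textit{Base change.} For families $\eE,\eE'$ over an affine
scheme $S$, there is a bounded complex $R^{\bullet}$ of vector bundles on $S$
such that
$$\Ext^i(\eE_T,\eE'_T)=H^i(\Gamma(T,R^{\bullet}_T)),$$
naturally in affine $S$-schemes $T$. This is the usual theorem on cohomology
and base change, applied to $\mathbf{R}\hH om(\eE,\eE')$.
\end{itemize}

Let $\mM_0$ be the fiber of $\det\colon\mM\to\Pic(X)$ over $\oO_X$. Stable
objects lie in a heart and satisfy (\ref{schur}), so they are simple. We
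define $\lL_n^{\sigma}(X,\beta)\subset\mM_0$ as the subfunctor of families
with stable fibers.

\subsection{A characterization of stable objects}

\begin{defi}
An object $K\in D^b(X)$ is \textit{$\theta$-positive} if $\hH^{>0}(K)=0$,
$\hH^0(K)\in\Coh_{\le1}(X)$, and $\theta(G)>0$ for every non-zero quotient
sheaf $G$ of $\hH^0(K)$.
\end{defi}

\begin{prop}\label{prop:char}
For $E\in D^b(X)$ with $\ch(E)=v$, the following are equivalent.
\begin{itemize}
\item[(a)] $E$ belongs to $\aA^p$ and is stable.
\item[(b)] $E$ satisfies the conditions of Lemma~\ref{lem:monad}, it is
$\theta$-positive, and $\theta(F)<0$ for every non-zero pure one dimensional
sheaf $F$ which is a subobject of $E$.
\item[(c)] $E$ is $\theta$-positive and $\DD E$ is $\theta^{\vee}$-positive.
\end{itemize}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). The torsion subsheaf $T$ of $\hH^{-1}(E)$ gives a
subobject $T[1]\subset E$, and a non-zero map $\oO_x\to E$ is injective in
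$\aA^p$. By Lemma~\ref{lem:weight}, $T=0$ and no such map exists. The other
conditions are instances of stability, since a quotient sheaf of $\hH^0(E)$
is a quotient of $E$.

(b)$\Rightarrow$(a). Let $0\to F\to E\to G\to0$ be exact in $\aA^p$ with
$F,G\neq0$. One of $F,G$ has rank zero. If it is $F$, then $F$ is a pure one
dimensional sheaf by Lemma~\ref{lem:monad}~(i), so $\theta(F)<0$. If it is
$G$, then either Lemma~\ref{lem:weight}~(ii) applies or $G$ is a quotient
sheaf of $\hH^0(E)$. In both cases $\theta(G)>0$.

(b)$\Leftrightarrow$(c). Both statements include the conditions of
Lemma~\ref{lem:monad}. Put $Q=\hH^0(\DD E)$. For pure one dimensional
sheaves $F$ there is a natural identification
$$\Hom(F,E)=\Hom(\DD E,\DD F)=\Hom(Q,\DD F).$$

Assume (b), and let $Q\twoheadrightarrow G\neq0$. In proving
$\theta^{\vee}(G)>0$ we may assume that $G$ is pure one dimensional, by
Lemma~\ref{lem:weight}~(i). Let $N\subset\DD G$ be the kernel in $\aA^p$ of
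the corresponding map $\DD G\to E$. The composite
$Q\twoheadrightarrow G\to\DD N$ is zero, so $G\to\DD N$ is zero, and $N=0$.
Therefore $\theta^{\vee}(G)=-\theta(\DD G)>0$.

Assume (c), and let $F\subset E$ be as in (b). Let $G$ be the image of the
corresponding map $Q\to\DD F$. The inclusion $F\subset E$ factors through
$\DD G$, so $F\to\DD G$ is injective and $\deg G\ge\deg F$. Thus $\DD F/G$
is zero dimensional, and
$-\theta(F)=\theta^{\vee}(\DD F)\ge\theta^{\vee}(G)>0$.
\end{proof}

\subsection{Boundedness}

\begin{lem}\label{lem:lower}
Given a vector bundle $V$ on $X$ and a number $d$, there is $c\ge0$ such
that $\chi(G)\ge-c$ for all quotients $G\in\Coh_{\le1}(X)$ of $V$ with
$\deg G\le d$.
\end{lem}
\begin{proof}
Suppose that $\chi(G)=-r<0$ and $\deg G=e$. Choose a non-empty open set $U$
disjoint from $\Supp G$, with a surjection $V|_U\to\oO_U$. Distinct points
$x_1,\dots,x_r\in U$ give a quotient
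$$V\twoheadrightarrow G\oplus\oO_{x_1}\oplus\dots\oplus\oO_{x_r}$$
with Hilbert polynomial $P_e(t)=et$, and this quotient determines the set
$\{x_i\}$. Hence $3r\le\dim\Quot(V,P_e)$. There are finitely many possible
$e$, so $r$ is bounded.
\end{proof}

A set of objects is \textit{bounded} if its members all occur as fibers of
one family. The extensions between members of two bounded sets form a
bounded set. Indeed, take affine parameter schemes and apply (C) over their
product. The scheme $\{z\in R^1\mid dz=0\}$ carries a tautological map
$\eE\to\eE'[1]$, and its fibers realize every extension class.

If $E$ is stable and $\det E=\oO_X$, then $\hH^{-1}(E)$ is torsion free of
rank one with double dual $\oO_X$. So there is a possibly empty subscheme
$C_0$ of dimension at most one with
\begin{align}\label{classes}
\hH^{-1}(E)\cong I_{C_0},\qquad [\hH^0(E)]=\beta-[C_0],\qquad
\chi(\hH^0(E))=n-\chi(\oO_{C_0}).
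\end{align}

\begin{prop}\label{prop:bounded}
The stable objects with trivial determinant form a bounded set.
\end{prop}
\begin{proof}
Let $E$ be such an object. By (\ref{estimates}), each non-zero quotient $G$
of $\hH^0(E)$ satisfies
$$h^0(G(H))\ge\chi(G(H))>0.$$
So $G$ contains $\oO_C(-H)$ for some non-empty subscheme $C$. Apply this to
$\hH^0(E)$, divide by the subsheaf found, and repeat. The process stops
because $\hH^0(E)$ is noetherian. Thus $E$ is an iterated extension of
$$I_{C_0}[1],\quad \oO_{C_1}(-H),\quad\dots,\quad\oO_{C_r}(-H),$$
where $C_1,\dots,C_r$ are non-empty of dimension at most one. With
$d=H\cdot\beta$, formula (\ref{classes}) gives
$$\sum_{i=0}^r\deg\oO_{C_i}=d,\qquad\sum_{i=0}^r\chi(\oO_{C_i})\le n+d.$$
At most $d$ of the $C_i$ are one dimensional. Each of these has
$\chi(\oO_{C_i})\ge-c$, by Lemma~\ref{lem:lower} for $V=\oO_X$. Every other
non-empty $C_i$ has $\chi(\oO_{C_i})\ge1$. Putting $N=n+d+cd$, we get
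$$r\le d+N,\qquad -c\le\chi(\oO_{C_i})\le N.$$
So the number of factors is bounded, and all the $C_i$ lie in finitely many
Hilbert schemes.
\end{proof}

\subsection{Openness and separatedness}

\begin{prop}\label{prop:open}
For any family $\kK$ over $S$, the set of $s\in S$ for which $\kK_s$ is
$\theta$-positive is open.
\end{prop}
\begin{proof}
Minimal models show that $\hH^{>0}(\kK_s)=0$ if and only if $X\times\{s\}$
misses the support of $\hH^{>0}(\kK)$. This is an open condition, so we may
assume that $\hH^{>0}(\kK)=0$. Then, by right exactness, $\hH^0(\kK_s)$ is
the ordinary restriction $\qQ|_s$ of the sheaf $\qQ=\hH^0(\kK)$. The
condition $\dim\Supp\qQ|_s\le1$ is open by semicontinuity of fiber
dimension. We may assume that it holds for all $s$, and that $S$ is affine.

Now $\qQ$ is a quotient of the pull-back of a vector bundle $V$ on $X$. By
generic flatness and noetherian induction, the numbers $\deg\qQ|_s$ have an
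upper bound $d$. Let $G$ be a non-zero quotient of some $\qQ|_s$ with
$\theta(G)\le0$. Lemma~\ref{lem:lower} and (\ref{estimates}) give
$$\deg G\le d,\qquad -c\le\chi(G)\le d.$$
So $G$ is a point of one of finitely many schemes $\Quot(\qQ,P)$ with
$P\neq0$. The weight is locally constant on these schemes, so the locus
$\theta\le0$ is closed in them. Its image in $S$ is closed by (B), and this
image is exactly the set where positivity fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Write $\lL=\lL_n^{\sigma}(X,\beta)$. For a family $\eE$, the condition
$\ch(\eE_s)=v$ is open. Apply Proposition~\ref{prop:open} to $(\eE,\theta)$
and to $(\DD\eE,\theta^{\vee})$. By Proposition~\ref{prop:char}, stability
is an open condition. Hence $\lL$ is an open subspace of $\mM_0$.

Next we show that the diagonal of $\lL$ is a closed immersion. Take two
families $\eE,\eE'$ of stable objects over $S$. We must show that the maps
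$T\to S$ over which they are locally isomorphic are those which factor
through a certain closed subscheme. Work near a point $s$, and choose the
complex $R^{\bullet}$ of (C) minimal at $s$. Then $R^i=0$ for $i<0$, and
$R^0$ has rank at most one by (\ref{schur}). Therefore
$$\Hom(\eE_T,\eE'_T)=\{f\in\Gamma(T,R^0_T)\mid df=0\}.$$
By (\ref{schur}) again, $f$ is an isomorphism exactly when it vanishes
nowhere on $T$. The required subscheme is thus empty if $R^0=0$, and is the
zero scheme of $d\colon R^0\to R^1$ if $R^0=\oO_S$.

Finally, take a family as in Proposition~\ref{prop:bounded}. Restrict it to
the open set of stable fibers, and then to the preimage of $\mM_0$. This
gives a scheme of finite type which surjects onto $\lL$. So $\lL$ is of
finite type.
\end{proof}

\section{Counting invariants and stable pairs}\label{sec:count}
The invariants $L_{n,\beta}(\sigma)$ and $P_{n,\beta}$ are the values of
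$\sum_{j}j\,e(\nu_M^{-1}(j))$ for $M=\lL_n^{\sigma}(X,\beta)$ and
$M=P_n(X,\beta)$. Here $e$ is the Euler characteristic and $\nu_M$ is
Behrend's function~\cite{Beh}, which depends only on the space $M$. So it
suffices to prove the isomorphisms in Theorem~\ref{main2}. We identify a
pair with the complex $(\oO_X\to F)$ in degrees $-1$ and $0$.

\subsection{Recovering a pair from a complex}
We need Hartogs extension in the following form. Let $Y\subset X\times S$ be
open, and let $W\subset Y$ be closed of codimension $\ge c$ in each fiber
over $S$. Since $Y\to S$ is smooth, $\oO_Y$ has depth $\ge c$ along $W$. So
the local cohomology sheaves $\hH^i_W(\oO_Y)$ vanish for $i<c$
\cite[Theorem~3.8]{Har}. If $\kK$ is locally a bounded complex of free
sheaves in degrees $\ge a$, it follows that $H^i_W(Y,\kK)=0$ for $i<a+c$.
Hence
\begin{align}\label{hartogs}
H^0(Y,\kK)=H^0(Y\setminus W,\kK)\qquad\mbox{if }a+c\ge2.
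\end{align}
For example, a flat family of stable pairs $(\oO\to\fF)$ has trivial
determinant, because the trivialization outside $\Supp\fF$ and its inverse
both extend.

\begin{lem}\label{lem:pair}
Let $\eE$ be a family of stable objects over $S$ with $\det\eE\cong\oO$.
Suppose that every $\hH^0(\eE_s)$ is zero dimensional. Then
$\eE\cong(\oO\to\fF)$ for a flat family of stable pairs, which is unique up
to isomorphism.
\end{lem}
\begin{proof}
Put
$$Y=X\times S,\qquad Y'=Y\setminus\Supp\hH^0(\eE),\qquad
U=Y'\setminus\Supp\hH^0(\DD\eE).$$
The two sets removed have fiberwise codimension at least $3$ and at least
$2$, respectively. By (\ref{monad}), the minimal models of
$\kK=\mathbf{R}\hH om(\eE,\oO[1])$ lie in degrees $\ge-1$ on $Y$, and in
degrees $\ge0$ on $Y'$. On $U$ the complex $\kK$ is the line bundle
$\det\eE\cong\oO$. Applying (\ref{hartogs}) three times, we get
$$\Hom(\eE,\oO[1])=H^0(Y',\kK)=H^0(U,\kK)\cong H^0(U,\oO)=H^0(Y,\oO)
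=H^0(S,\oO_S).$$
Let $u$ correspond to $1$. It is an isomorphism on $U$. Complete it to a
triangle
$$\oO\longrightarrow\fF\longrightarrow\eE
\stackrel{u}{\longrightarrow}\oO[1].$$
For each $s$, the map $\hH^{-1}(\eE_s)\to\oO_X$ is an isomorphism in
codimension one. It is injective because its source is torsion free. Hence
$\fF_s\in\Coh_{\le1}(X)$, and the cokernel of $\oO_X\to\fF_s$ is the zero
dimensional sheaf $\hH^0(\eE_s)$. The sheaf $\fF_s$ is pure, since
$\Hom(\oO_x,\oO_X)=\Hom(\oO_x,\eE_s)=0$. A family whose derived fibers are
sheaves is a sheaf flat over the base \cite[Lemma~3.31]{Huy}. This proves
existence.

Any presentation of $\eE$ as a family of pairs gives a map $\eE\to\oO[1]$
which is non-zero on every fiber. This map must be $u$ times a unit of
$H^0(S,\oO_S)$. So the two triangles, and hence the two families of pairs,
are isomorphic.
\end{proof}

\subsection{The extreme chambers}
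Define
$$\mu_{n,\beta}=\sup_C\frac{n-\chi(\oO_C)}{\omega\cdot(\beta-[C])}.$$
Here $C$ runs over the possibly empty subschemes of dimension at most one
for which $\beta-[C]$ is the class of a non-zero effective cycle, and
$\sup\emptyset=-\infty$. The numerators are bounded above by
Lemma~\ref{lem:lower}. The denominators have a positive lower bound because
$\omega$ is ample. So $\mu_{n,\beta}<\infty$.

The constant in \cite[Theorem~4.7]{Toda} is obtained by replacing
$\chi(\oO_C)$ with a lower bound for it. The ranges below therefore contain
the ranges given there, and the next result completes the proof of
Theorem~\ref{main2}.

\begin{thm}\label{thm:PT}
Let $\sigma=k\omega+i\omega$. Then
$$\lL_n^{\sigma}(X,\beta)\cong
\begin{cases}
P_n(X,\beta)&\mbox{if }k<-\mu_{n,\beta}/2,\\
P_{-n}(X,\beta)&\mbox{if }k>\mu_{-n,\beta}/2.
\end{cases}$$
\end{thm}
\begin{proof}
Condition (c) of Proposition~\ref{prop:char} is symmetric under duality, and
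$\DD$ commutes with base change. So $\DD$ gives an isomorphism
$\lL_n^{\sigma}(X,\beta)\cong\lL_{-n}^{\sigma^{\vee}}(X,\beta)$, and it is
enough to treat the first case. We have $b=-2k\omega$ and
$\mu_{n,\beta}<-2k$. Thus for a one dimensional sheaf $T$ and a subscheme
$C$ of dimension at most one, Lemma~\ref{lem:weight}~(i) gives
\begin{align}\label{negative}
[T]=\beta-[C]\neq0,\quad\chi(T)\le n-\chi(\oO_C)
\quad\Longrightarrow\quad\theta(T)<0.
\end{align}

Let $E=(\oO_X\to F)$ be a point of $P_n(X,\beta)$. We check condition (b) of
Proposition~\ref{prop:char}. The sheaf $\hH^{-1}(E)$ is an ideal sheaf and
$\hH^0(E)$ is zero dimensional. So $E$ lies in $\aA^p$ and is
$\theta$-positive. For $T\in\Coh_{\le1}(X)$ we have
$\Ext^{\le1}(T,\oO_X)=0$, and hence $\Hom(T,E)=\Hom(T,F)$. It follows that
$\Hom(\oO_x,E)=0$, and that any one dimensional sheaf $T$ which is a
subobject of $E$ is a subsheaf of $F$. The map $\oO_X\to F/T$ has image
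$\oO_C$ for some $C$, and its cokernel is zero dimensional. So
$\theta(T)<0$ by (\ref{negative}). Thus $E$ is stable, and we obtain a
morphism
$$P_n(X,\beta)\longrightarrow\lL_n^{\sigma}(X,\beta).$$

Conversely, let $E$ be stable with trivial determinant. If $\hH^0(E)$ were
one dimensional, it would have negative weight by (\ref{classes}) and
(\ref{negative}), contradicting stability. So $\hH^0(E)$ is zero
dimensional. Every $S$-point of $\lL_n^{\sigma}(X,\beta)$ is given \'etale
locally by a family with trivial determinant, and Lemma~\ref{lem:pair}
applies to that family. The above morphism of \'etale sheaves is therefore
injective and locally surjective, so it is an isomorphism.
\end{proof}

\begin{exam}
Suppose that $\beta\neq0$ is effective and is not a sum of two non-zero
effective classes. Then the supremum is attained at $C=\emptyset$, so
$\mu_{\pm n,\beta}=\pm n/(\omega\cdot\beta)$. In this case
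Theorem~\ref{thm:PT} determines the moduli space for every
$k\neq-n/(2\omega\cdot\beta)$, as in \cite[Section~5.1]{Toda}.
\end{exam}

\end{document}
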